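# CONSISTENTLY, EVERY BLACKWELL SPACE IS STRONGLY BLACKWELL

Claude

*Autonomous unpublished manuscript*

Let $X$ be a subset of a Polish space, equipped with its Borel $\sigma$-field. If no proper countably generated sub-$\sigma$-field separates points, $X$ is called Blackwell. If countably generated sub-$\sigma$-fields are determined by their atoms, $X$ is called strongly Blackwell. The two properties are known to differ under the continuum hypothesis and under Martin's axiom. A model of ZFC in which they agree is constructed. Hence, whether every Blackwell space is strongly Blackwell is independent of ZFC. In the same model, Blackwell sets are characterized by a separation property, and they are preserved by products and intersections with analytic sets. These two preservation statements are therefore independent of ZFC as well.

**1. Introduction and motivations.** Let $X$ be a subset of a Polish space and $\mathcal B_X$ the $\sigma$-field of its relatively Borel subsets. Every measurable space whose $\sigma$-field is countably generated (c.g.) and separates points has this form up to isomorphism, and one can take $X\subset\mathcal C=2^\omega$. The space $X$ is *Blackwell* if

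(1) $\quad\mathcal A=\mathcal B_X$ for each c.g. $\sigma$-field $\mathcal A\subset\mathcal B_X$ which separates points,

and it is *strongly Blackwell* if

(2) $\quad\mathcal A_1=\mathcal A_2$ for any c.g. $\sigma$-fields $\mathcal A_1,\mathcal A_2\subset\mathcal B_X$ with the same atoms.

Under (2), the information carried by a statistic can be described either by a $\sigma$-field or by a partition. Condition (1) asks for this only when the partition consists of singletons.

Analytic sets satisfy (2), by theorems of Blackwell [4] and Mackey [11], but Blackwell sets need not be analytic [13]. The question whether (1) implies (2) goes back to the monograph of Bhaskara Rao and Rao [1]. Shortt [18] proved the implication when the complement of $X$ contains no uncountable Borel set. Counterexamples exist under the continuum hypothesis (CH), and also under Martin's axiom (MA) with $\neg$CH. See [2, 6], and Section 4 of [3] for a recent account.

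Two companion questions have a similar history. Under MA$+\neg$CH, Jasiński [8] showed that (1) can be lost by taking the product with a Borel set, or the intersection with an analytic set. Shortt [19] obtained such examples under CH. To our knowledge, it has remained open in all three cases whether the extra axioms can be dropped. We show that they cannot.

Call two sets $A_0,A_1$ *separated* if some Borel set contains $A_0$ and misses $A_1$, and *inseparable* otherwise. They are separated (inseparable) *on* $D$ if $A_0\cap D$ and $A_1\cap D$ are so. Each c.g. sub-$\sigma$-field of $\mathcal B_X$ is generated by a Borel map $f$ into a Polish space. It includes $X\cap B$, for $B$ Borel, exactly when $f(X\cap B)$ and $f(X\setminus B)$ are separated. Thus, (1) says that these two images are separated whenever $f$ is injective on $X$, while (2) says that they are separated whenever they are disjoint. The following known example shows how the two demands can differ.

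EXAMPLE 1 [*Condition* (1) *without condition* (2)]. Assume MA$+\neg$CH, so that all subsets of a set of $\aleph_1$ reals are relatively Borel; see [12]. Let $A\subset\mathcal C$ be analytic and not Borel, and let $Z$ contain one point from each nonempty constituent of $\mathcal C\setminus A$. By the boundedness theorem, $Z$ and $A$ are inseparable. Let $X$ be the disjoint union of $Z$ and $\omega^\omega$. An injective Borel map on $X$ sends Borel subsets of $\omega^\omega$ to Borel sets, and sends $Z$ to a set of size $\aleph_1$. Hence (1) holds. A Borel map which is the identity on $Z$ and sends $\omega^\omega$ onto $A$ shows that (2) fails.

We compare (1) and (2) with a third condition:

(3) $\quad$ for each analytic relation $R$ disjoint from $X\times X$, there is an analytic set $A\supset X$ such that $R$ is disjoint from $A\times A$.

In ZFC, (3) implies (2) and is preserved by the operations mentioned above. To get from (1) to (3), our main tool is a statement on Borel graphs, that is, on Borel subsets of $\mathcal C^2$ which meet each vertical line at most once:

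(4) $\quad$ if $A_0,A_1\subset\mathcal C^2$ are inseparable, but separated on every vertical line, then they are inseparable on some Borel graph.

EXAMPLE 2 [*Luzin sets violate* (4)]. Under CH, there are disjoint Luzin sets $A_0,A_1\subset\mathcal C^2$ which are nonmeager in every nonempty open set. They are inseparable. But vertical lines and Borel graphs are meager, and so contain only countably many of their points.

The main results are Theorems 8, 9 and 16. Theorem 8 derives the equivalence of (1), (2) and (3) from (4) and two further hypotheses. Theorem 9 states that the three hypotheses hold together in a ccc extension of the constructible universe. Theorem 16 draws the conclusion: each of the three questions above is independent of ZFC. No large cardinals are used.

Several ideas behind Theorem 9 come from earlier work. The single forcing step is a variant of Kumabe–Slaman forcing, and Lemma 10 is the compactness argument used with that forcing in [17]. Lemma 11 adapts an argument of [7] for iterations of definable ccc posets. The use of $\diamondsuit$ to protect a property from later stages of an iteration is the idea of Shelah's oracle chain condition [15, Chapter IV], whose non-Cohen form is developed in [16]. The results closest to (4) concern category rather than Borel separation: consistently, every real function is continuous on a nonmeager set [14]; see also [5]. Apart from standard descriptive set theory [9] and forcing [10], all that is needed for Theorems 8 and 9 is proved below.

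**2. When Blackwell spaces are strongly Blackwell.** No forcing is used in this section.

2.1. *Basic results.* The first two facts are theorems of ZFC.

LEMMA 3. *Let $X$ be Blackwell, $D$ a Borel set, and $f$ a Borel map from $D$ into a Polish space $Y$. If $f$ is injective on $X\cap D$, then $f(X\cap D\cap B)$ and $f((X\cap D)\setminus B)$ are separated for every Borel set $B$. Thus, $X\cap D$ is Blackwell.*

PROOF. Take $X\subset\mathcal C$. Extend $f$ to a map into the disjoint union of $Y$ and $\mathcal C$, by sending each $x\notin D$ to itself in the second summand. The extension is injective on $X$, so (1) applies to it and to the set $D\cap B$. □

PROPOSITION 4. *If $X$ satisfies* (3), *then $X$ satisfies* (2). *Moreover,* (3) *holds for every Borel measurable image of $X$, and for $X\times Z$, $X\cap Z$ and $X\cup Z$ whenever $Z$ is analytic.*

PROOF. Let $f$ and $B$ be Borel, with $f(X\cap B)\cap f(X\setminus B)=\varnothing$. Apply (3) to
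$$R=\{(x,y):x\in B,\ y\notin B,\ f(x)=f(y)\}.$$
For the resulting $A$, the analytic sets $f(A\cap B)$ and $f(A\setminus B)$ are disjoint. By Lusin's theorem they are separated, and (2) follows.

Next, let $R$ be analytic and disjoint from the square of one of the sets in the second assertion. In each case, we apply (3) for $X$ to a relation $R'$ and get a set $A$.

For $f(X)$, extend $f$ to a Borel map on the whole space and let $R'=(f\times f)^{-1}(R)$. The required set is $f(A)$.

For $X\times Z$, let $R'$ consist of the pairs $(x,y)$ such that $((x,z),(y,z'))\in R$ for some $z,z'\in Z$. The required set is $A\times Z$.

For $X\cap Z$, let $R'=R\cap(Z\times Z)$ and use $A\cap Z$.

For $X\cup Z$, let $Z'$ be the set of points related by $R$, in either order, to a point of $Z$. Let $R'=R\cup(Z'\times Z')$ and use $A\cup Z$. □

2.2. *Sufficient conditions.* Besides (4), the following hypotheses are needed.

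(5) $\quad$ If $X_0,X_1,E\subset\mathcal C$ have cardinality $\aleph_1$ and $X_0\cap X_1=\varnothing$, there are a Borel set $D$ and a Borel map $f:D\to\mathcal C$ such that $f$ sends $(X_0\cup X_1)\cap D$ injectively into $E$, and $f(X_0\cap D)$, $f(X_1\cap D)$ are inseparable.

(6) $\quad$ There is a coanalytic set $T\subset\mathcal C$ of cardinality $\aleph_1$.

LEMMA 5. *Suppose* (4) *holds. Let $W$ be a Borel subset of a Polish space and $u,v:W\to\mathcal C$ Borel maps. Suppose $A_0,A_1\subset W$ are inseparable, but separated on each fiber of $u$ and on each fiber of $v$. Then they are inseparable on a Borel set $D\subset W$ on which both $u$ and $v$ are injective.*

PROOF. Fix a Borel injection $\iota:W\to\mathcal C$. The map $w\mapsto(u(w),\iota(w))$ is a Borel isomorphism onto a Borel subset of $\mathcal C^2$, and the preimages of vertical lines are the fibers of $u$. By (4), the pair is inseparable on a Borel set $D'$ on which $u$ is injective. Repeat the argument for $v$ and the pair $A_0\cap D'$, $A_1\cap D'$, and intersect the two sets obtained. □

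LEMMA 6. *Suppose* (5) *holds. Then, a set of cardinality $\aleph_1$ in a Polish space is never Blackwell, and it has two disjoint inseparable subsets.*

PROOF. It suffices to consider $E\subset\mathcal C$ of cardinality $\aleph_1$. Take a clopen set $U$ such that $X_0=E\cap U$ and $X_1=E\setminus U$ are uncountable. The map $f$ given by (5) violates the conclusion of Lemma 3, so $E$ is not Blackwell. The sets $f(X_0\cap D)$ and $f(X_1\cap D)$ are disjoint inseparable subsets of $E$. □

For other results on sets which fail to be Blackwell, see [20] and its references. We use Lemma 6 to exclude the phenomenon in Example 1.

LEMMA 7. *Suppose* (4)–(6) *hold. If $X\subset C\subset\mathcal C$, with $X$ Blackwell and $C$ coanalytic, then $X\subset B\subset C$ for some Borel set $B$.*

PROOF. Let $T=\{t_\xi:\xi<\omega_1\}$ be as in (6), listed without repetitions. Take Borel maps $\varphi,\psi$ from $\mathcal C$ into the trees on $\omega$ such that
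$$C=\{x:\varphi(x)\text{ is well founded}\},\qquad T=\{t:\psi(t)\text{ is well founded}\}.$$
If the ranks of $\varphi(x)$, $x\in X$, have a countable bound $\rho$, let $B$ be the set where $\varphi$ is well founded of rank at most $\rho$. Assume now that there is no such bound.

Let $W$ be the Borel set of triples $(x,t,e)$, where $x,t\in\mathcal C$ and $e:\omega^{<\omega}\to\omega^{<\omega}$ sends $\psi(t)$ into $\varphi(x)$ and preserves strict inclusion on $\psi(t)$. Put $u(x,t,e)=x$ and $v(x,t,e)=t$. Then,
$$w\in W\text{ and }u(w)\in C\quad\Longrightarrow\quad v(w)\in T.$$
Choose distinct points $x_\xi\in X$ such that the rank of $\varphi(x_\xi)$ is at least that of $\psi(t_\xi)$. There are then maps $e_\xi$ with $w_\xi=(x_\xi,t_\xi,e_\xi)\in W$.

By Lemma 6, $\{w_\xi:\xi<\omega_1\}$ has two disjoint inseparable subsets. Each fiber of $u$ or $v$ contains at most one $w_\xi$, so Lemma 5 applies and gives a set $D$. Since disjoint countable sets are separated, $D$ contains uncountably many $w_\xi$. Hence $X\cap u(D)$ is uncountable. On the other hand, $v\circ(u|D)^{-1}$ sends $X\cap u(D)$ injectively into $T$. Therefore, $X\cap u(D)$ has cardinality $\aleph_1$. Since $u(D)$ is Borel, this contradicts Lemmas 3 and 6. □

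THEOREM 8. *Suppose* (4)–(6) *hold. Then, conditions* (1), (2) *and* (3) *are equivalent for every subset $X$ of a Polish space.*

PROOF. "(3) $\Rightarrow$ (2)." This is part of Proposition 4.

"(2) $\Rightarrow$ (1)." Take $\mathcal A_2=\mathcal B_X$.

"(1) $\Rightarrow$ (3)." We can assume $X\subset\mathcal C$. Let $R$ be analytic and disjoint from $X\times X$. The square $\mathcal C^2$ is the union of the diagonal and of countably many rectangles $U\times U'$, with $U,U'$ disjoint and clopen. As a countable intersection of analytic sets is analytic, it is enough to treat the case where $R$ is nonempty and lies in one of these pieces. By Lemma 7, it is also enough to find a coanalytic set $C\supset X$ with $R\cap(C\times C)=\varnothing$.

If $R$ lies in the diagonal, take $C=\{x:(x,x)\notin R\}$. Suppose $R\subset U\times U'$, and write
$$R=\{(u(w),v(w)):w\in W\},$$
where $W=\omega^\omega$ and $u,v$ are continuous. The sets $A_0=u^{-1}(X)$ and $A_1=v^{-1}(X)$ are disjoint. A fiber of $u$ either misses $A_0$, or is contained in $A_0$ and thus misses $A_1$. So the pair is separated on each fiber of $u$, and likewise on each fiber of $v$.

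We claim that $A_0$ and $A_1$ are separated. If not, take $D$ as in Lemma 5. The sets $u(D)\subset U$ and $v(D)\subset U'$ are Borel and disjoint. Define a Borel map $f$ on their union by $f=(u|D)^{-1}$ on $u(D)$ and $f=(v|D)^{-1}$ on $v(D)$. Then,
$$f(X\cap u(D))=A_0\cap D,\qquad f(X\cap v(D))=A_1\cap D.$$
These images are disjoint, so $f$ is injective on $X\cap(u(D)\cup v(D))$. They are also inseparable, contrary to Lemma 3.

Thus, some Borel set $B\subset W$ contains $A_0$ and misses $A_1$. The set
$$C=\mathcal C\setminus\bigl(u(W\setminus B)\cup v(B)\bigr)$$
is coanalytic and contains $X$. For every $w$, at least one of $u(w),v(w)$ is outside $C$. Hence $R\cap(C\times C)=\varnothing$. □

**3. When inseparable sets remain inseparable on a Borel graph.** The purpose of this section is to prove the following.

THEOREM 9. *If $V=L$, there is a ccc poset which forces* (4), (5), (6) *and $2^{\aleph_0}=\aleph_2$.*

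Each step of the forcing adds a Borel graph through many prescribed points. The difficulty is to prevent later steps from separating these points. Sections 3.1 and 3.2 develop the tools, in ZFC, and Section 3.3 contains the construction.

Borel sets and maps are given by codes and are reinterpreted in forcing extensions. We fix a large regular cardinal $\theta$. A *model* is a countable transitive model of enough set theory to define the posets below and force with them. Transitive collapses of countable elementary submodels of $H_\theta$ are models, and so are their generic extensions by these posets.

3.1. *Adding one graph.* Let $\Sigma$ be the compact space of partial functions $c$ on $2^{<\omega}$ such that $c(t)$ is a binary string of the same length as $t$, for all $t\in\operatorname{dom}c$. For $c\in\Sigma$, let $\Gamma(c)$ be the set of pairs $(s,z)\in\mathcal C^2$ such that infinitely many $t\in\operatorname{dom}c$ satisfy $t\subset s$, and $c(t)\subset z$ for all but finitely many of these $t$. Then $\Gamma(c)$ is a Borel graph, and the relation $(s,z)\in\Gamma(c)$ is jointly Borel.

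Given $\Pi\subset\mathcal C^2$, the poset $\mathbb Q(\Pi)$ consists of the triples $q=(\sigma,F,\Lambda)$ such that
$$\sigma\in\Sigma\text{ is finite},\qquad F\subset\mathcal C\text{ is finite},\qquad\Lambda\subset\Pi\text{ is a finite function},\qquad F\cap\operatorname{dom}\Lambda=\varnothing.$$
A pair of strings $(t,t')$ *respects* $q$ if $t\not\subset s$ for all $s\in F$, and $t'\subset z$ whenever $(s,z)\in\Lambda$ and $t\subset s$. Put $q'\le q$ if $q'$ contains $q$ coordinatewise and every pair in $\sigma'\setminus\sigma$ respects $q$.

Two conditions are compatible if and only if their coordinatewise union is a condition below both, and the union is then their greatest lower bound. In particular, conditions with the same $\sigma$ and $\Lambda$ are compatible. So $\mathbb Q(\Pi)$ is ccc if $\Pi$ is countable. It is also ccc if $\Pi$ is a function. Indeed, two conditions are then compatible as soon as they share $\sigma$ and a clopen set separating $\operatorname{dom}\Lambda$ from $F$.

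Let $G$ be a generic filter and $c\in\Sigma$ the union of its first coordinates. Say that $c$ *obeys* $q=(\sigma,F,\Lambda)$ if $\sigma\subset c$, every pair in $c\setminus\sigma$ respects $q$, and $\Lambda\subset\Gamma(c)$. If $(s,z)\in\Lambda$, one can extend $q$ by adding $(s|n,z|n)$ to $\sigma$, for any sufficiently large $n$. It follows that $c$ obeys every $q\in G$. Two conditions obeyed by $c$ are compatible, and therefore

(7) $\quad G=\{q\in\mathbb Q(\Pi):c\text{ obeys }q\}$.

For each $s$ in the ground model, the conditions with $s\in F\cup\operatorname{dom}\Lambda$ are dense. Hence,

(8) $\quad$ if $(s,z)\in\Gamma(c)$ and $s$ is in the ground model, then $(s,z)\in\Pi$.

The next lemma says that a model does not notice prescriptions made at points outside it.

LEMMA 10. *Let $N$ be a model, $\Pi_0\in N$ and $\Pi_0\subset\Pi$. Suppose $s\notin N$ for all $(s,z)\in\Pi\setminus\Pi_0$. If $G$ is $\mathbb Q(\Pi)$-generic, then $G\cap\mathbb Q(\Pi_0)^N$ is a $\mathbb Q(\Pi_0)^N$-generic filter over $N$.*

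PROOF. This set is upward closed and closed under coordinatewise unions of two elements, so it is a filter. It remains to show that every dense set $\mathcal D\in N$ of $\mathbb Q(\Pi_0)^N$ is predense in $\mathbb Q(\Pi)$.

Fix $q=(\sigma,F,\Lambda)\in\mathbb Q(\Pi)$. Put $F_0=F\cap N$ and $\Lambda_0=\Lambda\cap\Pi_0$. Let $s_1,\dots,s_k$ be the points of $F\cup\operatorname{dom}\Lambda$ which are not in $F_0\cup\operatorname{dom}\Lambda_0$. None of them belongs to $N$. Choose cylinders $U_i\ni s_i$ disjoint from $\operatorname{dom}\Lambda_0$.

Work in $N$. For $r=(\sigma_r,F_r,\Lambda_r)\in\mathcal D$ below $(\sigma,F_0,\Lambda_0)$, let $W_r$ be the clopen set of $(x_1,\dots,x_k)$ such that no string in $\operatorname{dom}(\sigma_r\setminus\sigma)$ is an initial segment of any $x_i$. If $x_i\in U_i$ for all $i$, then $(\sigma,F_0\cup\{x_1,\dots,x_k\},\Lambda_0)$ is a condition. Any extension $r\in\mathcal D$ of it satisfies $(x_1,\dots,x_k)\in W_r$. By compactness, finitely many $W_r$ cover $U_1\times\dots\times U_k$.

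This last statement concerns finitely many finite strings, so it is also true outside $N$. Hence $(s_1,\dots,s_k)\in W_r$ for some $r$. The union of $q$ and $r$ is a condition, because no $s_i$ is in $N$. It extends $r$. It also extends $q$, because the pairs in $\sigma_r\setminus\sigma$ respect $(\sigma,F_0,\Lambda_0)$ and avoid all the $s_i$. □

3.2. *Iterations and their countable traces.* Products $\Sigma^\lambda$ carry the product $\sigma$-field. Thus, the code of a measurable set or map mentions only countably many coordinates.

A *plan* $g$ of length $\lambda\ge1$ assigns to each $\beta<\lambda$ an indexed family $g_\beta$ of measurable maps from $\Sigma^\beta$ into $\mathcal C^2$. Write
$$\Pi^g_\beta(x)=\{f(x):f\in g_\beta\},\qquad x\in\Sigma^\beta.$$
Let $\mathbb P(g)$ be the finite support iteration whose $\beta$th step is $\mathbb Q(\Pi^g_\beta(\bar c|\beta))$, where $\bar c=(c_\beta:\beta<\lambda)$ is the sequence of generic elements of $\Sigma$. By (7), $\bar c$ determines the generic filter $G$. After any initial segment has been forced, the rest is again the iteration of a plan, obtained by substituting the generic initial segment in the maps.

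Suppose all the steps are ccc. An induction on $\lambda$, based on (7), shows that for each condition $p$ there is a measurable set $O$ such that "$p\in G\Leftrightarrow\bar c\in O$" is forced, and that each name for a real is forced to equal a measurable function of $\bar c$. By ccc, the rank of a named Borel set has a countable bound. Using a universal set of that rank, one finds that each name for a Borel subset of a Polish space $Y$ is forced to equal the section $B_{\bar c}$ of a measurable set $B\subset\Sigma^\lambda\times Y$.

A plan $h$ is *countable* if its length $\gamma$ and all the families $h_\xi$ are countable. In that case, a Borel set $O\subset\Sigma^\gamma$ is *$h$-null* if $\mathbb P(h)$ forces $\bar c\notin O$, and *$h$-positive* otherwise. For $a\in\mathcal C^2$, let $h+a$ be the plan obtained by adding the constant map $a$ to $h_0$.

LEMMA 11. *Let $g$ be a plan of length $\lambda$, $N$ a model, and $h\in N$ a plan of length $\gamma$ which is countable in $N$. Let $j:\gamma\to\lambda$ be strictly increasing with $j(0)=0$, and put $d_\xi=c_{j(\xi)}$. Suppose $\mathbb P(g)$ forces that, for each $\xi<\gamma$ such that $\bar d|\xi$ is generic over $N$ for the first $\xi$ steps of $\mathbb P(h)^N$,*

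(9) $\quad\Pi^h_\xi(\bar d|\xi)\subset\Pi^g_{j(\xi)}(\bar c|j(\xi))$, *and* $s\notin N[\bar d|\xi]$ *for all* $(s,z)$ *in the difference.*

*Then, a Borel set $O\subset\Sigma^\gamma$ coded in $N$ is $h$-positive in $N$ if and only if some $p\in\mathbb P(g)$ forces $\bar d\in O$. Such a $p$ can be taken with $p(0)\in N$.*

PROOF. Let $\mathbb R_\xi$ and $\mathbb P_\beta$ denote the initial segments of $\mathbb P(h)^N$ and $\mathbb P(g)$. We define sets $J_\xi\subset\mathbb R_\xi$, for $\xi\le\gamma$, and show by induction that they are forced to be generic filters over $N$, with generic sequence $\bar d|\xi$. The filter $J_0$ is trivial. Let $r\in J_{\xi+1}$ if $r|\xi\in J_\xi$ and $d_\xi$ obeys the value of $r(\xi)$ under $J_\xi$. For $\xi$ limit, let $r\in J_\xi$ if $r|\eta\in J_\eta$ for all $\eta<\xi$.

The successor step follows from (7), (9) and Lemma 10, applied in the extension by $\mathbb P_{j(\xi)}$ to the model $N[J_\xi]$.

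For the limit step, we first describe how to lift conditions. Suppose $J_\zeta$ is forced to be generic for all $\zeta<\xi$. Let $r\in\mathbb R_\xi$ and $\eta<\xi$, and let $p\in\mathbb P_{j(\eta)}$ force $r|\eta\in J_\eta$. For each of the finitely many $\zeta\ge\eta$ in the support of $r$, put at coordinate $j(\zeta)$ a name for the value of $r(\zeta)$ under $J_\zeta$. By (9), this extends $p$ to a condition $p^*$ of $\mathbb P(g)$. By (7), $p^*$ forces $r\in J_\xi$.

Now let $\xi$ be a limit. Since supports are finite, $J_\xi$ is a filter. It depends only on the coordinates below $\mu=\sup_{\eta<\xi}j(\eta)$. Fix $p\in\mathbb P_\mu$ and a dense set $\mathcal D\in N$ of $\mathbb R_\xi$. Then $p\in\mathbb P_{j(\eta)}$ for some $\eta<\xi$, and $\{r|\eta:r\in\mathcal D\}$ is dense in $\mathbb R_\eta$. Strengthen $p$ within $\mathbb P_{j(\eta)}$ so that it forces $r|\eta\in J_\eta$ for a particular $r\in\mathcal D$. The lift $p^*\in\mathbb P_\mu$ forces that $J_\xi$ meets $\mathcal D$. This completes the induction.

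If $r\in\mathbb R_\gamma$ forces over $N$ that the generic sequence is in $O$, lift $r$ with $\eta=0$. The resulting condition forces $\bar d\in O$, and its first coordinate is $r(0)\in N$. Conversely, if $\bar d\in O$ in some generic extension, then this is true in $N[J_\gamma]$. Hence it is forced over $N$ by an element of $J_\gamma$. □

COROLLARY 12. *Let $h$ be a countable plan and $O$ an $h$-positive set. There is a countable set $Z\subset\mathcal C$ such that*
$$\{\bar c\in O:a\in\Gamma(c_0)\}$$
*is $(h+a)$-positive for every $a=(s,z)$ with $s\notin Z$.*

PROOF. Let $N$ be the collapse of a countable elementary submodel of $H_\theta$ containing $h$ and a code for $O$, and let $Z=N\cap\mathcal C$. If $s\notin Z$, Lemma 11 applies with $g=h+a$ and $j$ the identity. It gives a condition $p$ which forces $\bar c\in O$ and has $p(0)\in N$. Since $p(0)$ does not mention $s$, we can strengthen it by adding $a$ to its third coordinate. □

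We also need that being null is a Borel property of parameters.

LEMMA 13. *Let $Y$ be Polish and $1\le\gamma<\omega_1$. For each $\xi<\gamma$, let $h_\xi$ be a countable family of Borel maps $Y\times\Sigma^\xi\to\mathcal C^2$, and let $h^y$ be the plan obtained by fixing $y\in Y$. For each Borel set $B\subset Y\times\Sigma^\gamma$, there is a Borel set $B^\circ\subset Y$ such that*
$$y\in B^\circ\quad\Longleftrightarrow\quad B_y\text{ is }h^y\text{-null},$$
*both in $V$ and in every forcing extension of $V$.*

PROOF. We use induction on $\gamma$, for all $Y$ and $h$ at once.

"$\gamma=1$." Write $\mathbb Q^y=\mathbb Q(\{f(y):f\in h_0\})$. Consider countable families of Borel maps $q_n$, each defined on a Borel subset of $Y$, with $q_n(y)\in\mathbb Q^y$. Such a family *represents* $B$ if, for every $y$,
$$\mathbb Q^y\Vdash\ c\in B_y\iff q_n(y)\in G\text{ for some }n\text{ with }y\in\operatorname{dom}q_n.$$
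In that case, one can take for $B^\circ$ the set where no $q_n$ is defined. So it suffices to represent every Borel set.

A set $Y'\times\{c:c(t)=t'\}$, with $Y'$ Borel, is represented by the constant map $(\{(t,t')\},\varnothing,\varnothing)$ on $Y'$. These sets generate the Borel $\sigma$-field, and the represented sets are closed under countable unions. It remains to treat the complement of a set $B$ represented by $(q_n)$.

A *type* is a tuple $\tau=(\sigma,w,U_1,\dots,U_k)$, where $\sigma\in\Sigma$ is finite, $w$ is a finite subfamily of $h_0$, $k\ge0$, and the $U_i$ are cylinders. There are countably many types. Put $\Lambda_y=\{f(y):f\in w\}$. Let $T_\tau$ be the set of $(y,s_1,\dots,s_k)$ such that:

(i) $s_i\in U_i$ for all $i$, and $\Lambda_y$ is a function whose domain misses all the $U_i$;

(ii) $(\sigma,\{s_1,\dots,s_k\},\Lambda_y)$ is incompatible with every $q_n(y)$ which is defined.

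The set $T_\tau$ is Borel. Compatibility with a fixed condition $(\sigma',F',\Lambda')$ involves the $s_i$ only through two requirements: $s_i\notin\operatorname{dom}\Lambda'$, and no string of $\operatorname{dom}(\sigma'\setminus\sigma)$ is an initial segment of $s_i$. Both are open. Hence the sections $(T_\tau)_y$ are compact.

A Borel set with compact sections has a Borel projection and a Borel uniformization [9, Theorem 28.8]. This gives a Borel map $q'_\tau$, defined where $(T_\tau)_y\ne\varnothing$, whose value is a condition as in (ii).

Every $q'_\tau(y)$ is incompatible with every $q_n(y)$. Suppose that $q\in\mathbb Q^y$ is incompatible with every $q_n(y)$. Then $q$ arises from a point of $(T_\tau)_y$ for some $\tau$. It is compatible with $q'_\tau(y)$, since the two have the same first and third coordinates. Thus the $q_n(y)$ and $q'_\tau(y)$ together are predense, and $(q'_\tau)$ represents the complement of $B$.

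That a given Borel map uniformizes a given Borel set is a $\boldsymbol\Pi^1_1$ statement. Hence the same maps work in every forcing extension.

"$\gamma=\xi+1>1$." Apply the first case to the last step, with parameter space $Y\times\Sigma^\xi$. This gives a Borel set $B'\subset Y\times\Sigma^\xi$. As the description of $B'$ remains valid after the first $\xi$ steps, $B_y$ is null if and only if $\Sigma^\xi\setminus B'_y$ is null for those steps. The induction hypothesis applies.

"$\gamma$ limit." Fix a strictly increasing sequence $1\le\gamma_n\uparrow\gamma$. Now say that Borel sets $B_n\subset Y\times\Sigma^{\gamma_n}$ represent $B$ if, for every $y$,
$$\mathbb P(h^y)\Vdash\ \bar c\in B_y\iff(y,\bar c|\gamma_n)\in B_n\text{ for some }n.$$
In that case, one can take $B^\circ=\bigcap_nB_n^\circ$. Borel sets which depend on $y$ and on boundedly many coordinates are represented, and so are countable unions of represented sets.

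Suppose $(B_n)$ represents $B$. Let $B'_n$ consist of the pairs $(y,x)\in Y\times\Sigma^{\gamma_n}$ such that $(y,x|\gamma_m)\notin B_m$ for all $m\le n$ and, for all $m>n$, the section $(B_m)_{y,x}$ is null for the plan on $[\gamma_n,\gamma_m)$ with parameter $(y,x)$. By the induction hypothesis, $B'_n$ is Borel. Moreover, after the first $\gamma_n$ steps, $(y,\bar c|\gamma_n)\in B'_n$ holds exactly when the remaining steps force $\bar c\notin B_y$.

If $\bar c\notin B_y$, this is forced by some element of $G$, whose finite support lies below some $\gamma_n$. Hence $(B'_n)$ represents the complement of $B$. The argument is valid in every forcing extension, with the same sets $B'_n$. □

3.3. *The model.* Assume $V=L$, and fix surjections $e_\beta:\omega_1\to\beta$ for $0<\beta<\omega_2$. We define recursively a plan $g$ of length $\omega_2$, with $g_\alpha=(g_{\alpha,\nu}:\nu<\omega_1)$. Let $V_\alpha$ denote the extension by the first $\alpha$ steps. At stage $\alpha$ we describe points
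$$a_{\alpha,\nu}=(s_{\alpha,\nu},z_{\alpha,\nu})\in V_\alpha,\qquad\nu<\omega_1,$$
and then choose $g_{\alpha,\nu}$ so that $g_{\alpha,\nu}(\bar c|\alpha)=a_{\alpha,\nu}$ is forced. The set $\Pi_\alpha$ of these points will be a function, so the iteration is ccc.

For $\alpha<\omega_2$, one has $V_\alpha=L[A]$ for some $A\subset\omega_1$. Hence $V_\alpha$ satisfies CH and $\diamondsuit$. We use $\diamondsuit$ in the following standard form. There is a sequence $(\Delta_\nu:\nu<\omega_1)$ of hereditarily countable sets such that

(10) $\quad$ for all $x,x'\in H_\theta$, there is a countable $M\prec H_\theta$ with $x,x'\in M$ whose transitive collapse sends $x$ to $\Delta_\delta$, where $\delta=M\cap\omega_1$.

To get (10), one codes on $\omega_1$ an elementary submodel of size $\aleph_1$, with $x$ distinguished, and lets $\diamondsuit$ guess the restrictions of this structure.

A *task* is a pair $A_0,A_1\subset\mathcal C^2$, labeled as being of one of two kinds:

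(I) for each Borel set $B\subset\mathcal C^2$ and each countable $Z\subset\mathcal C$, some $(s,z)\in(A_0\setminus B)\cup(A_1\cap B)$ has $s\notin Z$;

(II) $A_i=X_i\times E$, where $X_0,X_1,E$ are uncountable and $X_0\cap X_1=\varnothing$.

Tasks are assigned by the diamond principle on $\{\alpha<\omega_2:\operatorname{cf}\alpha=\omega_1\}$, which holds in $L$. At each stage $\alpha$, it proposes a kind and a finite list of sets of reals in $V_\alpha$. This can be arranged so that, for each kind and each finite list in the final extension, that kind and the intersections of the listed sets with $V_\alpha$ are proposed at stationarily many $\alpha$ of cofinality $\omega_1$.

Indeed, a set $S$ of reals in the final extension is specified by assigning to each measurable map $f$ a measurable set $O_f$ with $f(\bar c)\in S\Leftrightarrow\bar c\in O_f$. There are $\aleph_2$ codes, and they do not depend on the iteration. So one can guess the restriction of $f\mapsto O_f$ to the codes with coordinates below $\alpha$.

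The task at stage $\alpha$ is the proposed one, if the proposal describes a task in $V_\alpha$. Otherwise, take any task.

We now work in $V_\alpha$, with the task $A_0,A_1$ and a sequence $(\Delta_\nu)$ as in (10). Along with the points $a_{\alpha,\nu}$, we choose an increasing sequence of countable submodels $K_{\alpha,\nu}\prec H_\theta$. Their transitive collapses are denoted by $N_{\alpha,\nu}$. The submodel $K_{\alpha,\nu}$ is required to contain as elements
$$\nu,\quad\Delta_\nu,\quad e_\alpha\ (\text{if }\alpha>0),\quad\bar c|\alpha,\quad(N_{\beta,\mu}:\beta<\alpha,\ \mu<\omega_1),\quad a_{\alpha,\mu}\text{ for all }\mu<\nu.$$
Call $(s,z)$ *fresh* if $s\notin K_{\alpha,\nu}$ and, for a task of kind (II), also $z\notin K_{\alpha,\nu}$.

Call $\nu$ *active* if $\Delta_\nu=(h,O,B)$, where $h$ is a countable plan of some length $\gamma$, $O\subset\Sigma^\gamma$ is an $h$-positive Borel set, and $B\subset\Sigma^\gamma\times\mathcal C^2$ is Borel. For a task of kind (II), we also require that membership of $(x,s,z)$ in $B$ does not depend on $s$. If $\nu$ is active and $a\in\mathcal C^2$, define
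$$O_0(a)=\{x\in O:a\in\Gamma(x_0),\ (x,a)\notin B\},$$
$$O_1(a)=\{x\in O:a\in\Gamma(x_0),\ (x,a)\in B\}.$$

LEMMA 14. *If $\nu$ is active, there are $i\in\{0,1\}$ and a fresh point $a\in A_i$ such that $O_i(a)$ is $(h+a)$-positive.*

PROOF. Suppose the task is of kind (I). By Lemma 13,
$$Q=\{a\in\mathcal C^2:O_0(a)\text{ is }(h+a)\text{-null}\}$$
is Borel. Take $Z$ as in Corollary 12, and a point $a=(s,z)\in(A_0\setminus Q)\cup(A_1\cap Q)$ with $s\notin Z\cup K_{\alpha,\nu}$. If $a\in A_0\setminus Q$, then $O_0(a)$ is positive. If $a\in A_1\cap Q$, then $O_0(a)$ is null while $O_0(a)\cup O_1(a)$ is positive. Hence $O_1(a)$ is positive.

Suppose the task is of kind (II). First choose $z\in E\setminus K_{\alpha,\nu}$. The sets
$$O'_0=\{x\in O:(x,s,z)\notin B\},\qquad O'_1=O\setminus O'_0$$
do not depend on $s$, and one of them, say $O'_i$, is $h$-positive. Apply Corollary 12 to $O'_i$, and choose $s\in X_i$ outside $Z\cup K_{\alpha,\nu}$. Then $a=(s,z)$ is as required. □

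If $\nu$ is active, let $a_{\alpha,\nu}$ be given by Lemma 14. Otherwise, let it be any fresh point of $A_0\cup A_1$. Freshness makes $\Pi_\alpha$ a function, and an injective one for tasks of kind (II). The construction of $g$ is now complete.

PROPOSITION 15. *Let $A_0,A_1$ be the task at stage $\alpha$. If it is of kind* (I), *then $A_0$ and $A_1$ are inseparable on $\Gamma(c_\alpha)$ in the final extension. If it is of kind* (II), *then no Borel set $\mathcal C\times B'$ of the final extension separates them on $\Gamma(c_\alpha)$.*

PROOF. Work in $V_\alpha$. The rest of the iteration is $\mathbb P(g')$, where $g'$ is a plan of length $\omega_2$ whose $\xi$th step is step $\alpha+\xi$ of $g$. Write $\bar c'$ for its generic sequence. Suppose that $p\in\mathbb P(g')$ forces
$$A_0\cap\Gamma(c_\alpha)\subset\dot B,\qquad A_1\cap\Gamma(c_\alpha)\cap\dot B=\varnothing,$$
where $\dot B$ names a Borel set, of the form $\mathcal C\times B'$ in case (II). Choose measurable sets $O^*$ and $B^*$ such that
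$$p\in G\iff\bar c'\in O^*,\qquad\dot B=B^*_{\bar c'}$$
are forced. In case (II), take a code for $B^*$ which does not involve $s$.

By (10), there is a countable $M\prec H_\theta$ containing $(g',O^*,B^*)$, $\alpha$ and the sequence $(e_\beta)$, such that the collapse of $(g',O^*,B^*)$ is
$$\Delta_\delta=(h,O,B),\qquad\delta=M\cap\omega_1.$$
Let $j:\gamma\to M\cap\omega_2$ be the increasing enumeration, and put $d_\xi=c'_{j(\xi)}=c_{\alpha+j(\xi)}$. A code in $M$ mentions only coordinates in $M$, and the collapse renames coordinate $j(\xi)$ as $\xi$. Therefore $h$ is a countable plan of length $\gamma$, and it is forced that

(11) $\quad\Pi^h_\xi(\bar d|\xi)=\{a_{\alpha+j(\xi),\nu}:\nu<\delta\},\qquad\bar d\in O\iff p\in G,\qquad B_{\bar d}=\dot B$.

Put $a=a_{\alpha,\delta}$. We claim that Lemma 11, for $g'$ and $j$, applies both to the model $N_{\alpha,\delta}$ with the plan $h$, and to the model $N_{\alpha,\delta+1}$ with the plan $h+a$. These plans belong to the respective models, since hereditarily countable sets are fixed by the collapses. The inclusions in (9) follow from (11), so only the second part of (9) has to be checked.

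For $\xi=0$, note that $s_{\alpha,\nu}\notin N_{\alpha,\mu}$ whenever $\nu\ge\mu$, and use this with $\mu=\delta$ and $\mu=\delta+1$.

For $\xi>0$, put $\beta=\alpha+j(\xi)$. Since $e_\beta\in M$, one has
$$M\cap\beta=e_\beta[\delta].$$
The submodel $K_{\beta,\delta}$ contains $e_\beta$ and $\delta$. Hence it contains the countable set $e_\beta[\delta]$ and all its elements, among which is $\alpha$. It follows that it contains $N_{\alpha,\delta}$ and $N_{\alpha,\delta+1}$. It also contains $\bar d|\xi$, which lists the $c_{\beta'}$ with $\beta'\in e_\beta[\delta]$ and $\beta'\ge\alpha$.

So, for either model $N$, the generic extension $N[\bar d|\xi]$ is a countable element of $K_{\beta,\delta}$, and hence a subset of it. A point in the difference in (9) is some $a_{\beta,\nu}$ with $\nu\ge\delta$. By freshness, $s_{\beta,\nu}\notin K_{\beta,\delta}$. This proves the claim.

Now $p$ forces $\bar d\in O$. By the first application of Lemma 11, $O$ is $h$-positive in $N_{\alpha,\delta}$, and thus in $V_\alpha$ by elementarity. So $\delta$ is active at stage $\alpha$. By construction, there is $i$ such that $a\in A_i$ and $O_i(a)$ is $(h+a)$-positive. The latter is also true in $N_{\alpha,\delta+1}$.

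By the second application of Lemma 11, some condition of $\mathbb P(g')$ forces $\bar d\in O_i(a)$. In view of (11), it forces $p\in G$ and $a\in A_i\cap\Gamma(c_\alpha)$. It also forces $a\notin\dot B$ if $i=0$, and $a\in\dot B$ if $i=1$. This contradicts the choice of $p$. □

PROOF OF THEOREM 9. Work in the extension by $\mathbb P(g)$. Cardinals and stationary sets are preserved. Every real belongs to some $V_\alpha$ with $\alpha<\omega_2$, and each step adds a real. Hence $2^{\aleph_0}=\aleph_2$.

"(4)." Let $A_0,A_1$ be inseparable, but separated on each vertical line. They satisfy (I). Otherwise, a Borel set would separate them off countably many vertical lines, and it could be corrected on those lines.

Each $V_\beta$ contains only $\aleph_1$ reals. Hence there is a club of $\alpha<\omega_2$ such that, for all $\beta<\alpha$ and all $B,Z$ coded in $V_\beta$, a point witnessing (I) lies in $V_\alpha$. Take $\alpha$ in this club, of cofinality $\omega_1$, at which kind (I) and the pair $A_0\cap V_\alpha$, $A_1\cap V_\alpha$ are proposed. Every real of $V_\alpha$ lies in an earlier $V_\beta$, so this pair satisfies (I) in $V_\alpha$. By Proposition 15, $A_0$ and $A_1$ are inseparable on $\Gamma(c_\alpha)$.

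"(5)." The sets $X_0,X_1,E$ are contained in $V_\alpha$ for all large $\alpha$. So, at some stage $\alpha$, the task is of kind (II) and is given by these sets. Let $f:D\to\mathcal C$ be the Borel map with graph $\Gamma(c_\alpha)$. By (8), $f$ agrees with $\Pi_\alpha$ on $(X_0\cup X_1)\cap D$. Hence it is injective there and takes values in $E$. By Proposition 15, $f(X_0\cap D)$ and $f(X_1\cap D)$ are inseparable.

"(6)." The set $\mathcal C\cap L$ is $\Sigma^1_2$ and has cardinality $\aleph_1$. By Kondô's uniformization theorem, it is the injective projection of a coanalytic set. Embedding the latter in $\mathcal C$ gives (6). □

We can now answer the questions of Section 1.

THEOREM 16. *If ZFC is consistent, each of the following statements is independent of ZFC:*

(a) *every Blackwell space is strongly Blackwell;*

(b) *the product of a Blackwell set and a Borel set is Blackwell;*

(c) *the intersection of a Blackwell set and an analytic set is Blackwell.*

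*Moreover, it is consistent that* (1), (2) *and* (3) *are equivalent, and that the Blackwell sets are closed under Borel measurable images and under products, intersections and unions with analytic sets.*

PROOF. Under MA$+\neg$CH, statement (a) fails by Example 1, while (b) and (c) fail by Jasiński's results [8] quoted in Section 1. In the model of Theorem 9, conditions (1), (2) and (3) are equivalent by Theorem 8. Proposition 4 then gives the closure properties, so that (a), (b) and (c) all hold. □

In the same model, by Lemmas 6 and 7, every uncountable Blackwell set has the cardinality of the continuum, and every coanalytic Blackwell set is Borel.
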